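\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nodal volume in the forbidden region]{Nodal volume of random Schr\"odinger eigenfunctions in the forbidden region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gaussian combinations of eigenfunctions of $-\frac{h^2}{2}\Delta+V$ on $\R^d$, for an arbitrary smooth confining potential $V$. We prove that their expected nodal volume in any ball of the classically forbidden region is of exact order $h^{-1/2}$. Hanin, Zelditch and Zhou discovered this order for the isotropic harmonic oscillator, where the covariance is explicit. If almost no orbit released from rest on the caustic is periodic, we also evaluate the leading constant in terms of Agmon geodesics. The proof rests on a pointwise Weyl law in the forbidden region, which identifies the local limit as a Bargmann--Fock field in $d-1$ variables.
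\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal sets of Schr\"odinger eigenfunctions}

Let $d\ge2$, and let $V:\R^d\to\R$ be smooth, with $V(x)\to\infty$ as $|x|\to\infty$. For $h>0$ let $\{\psi_j\}$ be a real orthonormal basis of eigenfunctions of
\[
H=-\frac{h^2}{2}\Delta+V,\qquad H\psi_j=E_j\psi_j .
\]
Fix a regular value $E>\min V$. The \emph{caustic} $\Sigma=\{V=E\}$ separates the allowed region $\{V<E\}$ from the \emph{forbidden region} $\Fc=\{V>E\}$.

In the allowed region an eigenfunction of energy close to $E$ oscillates on the scale $h$, and the natural order of its nodal volume is $h^{-1}$. In $\Fc$ it is exponentially small, and nothing forces it to vanish. For analytic data, upper bounds of order $h^{-1}$ are known for the nodal volume \cite{Jin} and for nodal intersections with curves in $\Fc$ \cite{CT}. For the isotropic oscillator, eigenfunctions of large angular momentum attain this order, whereas radial ones have no zeros in $\Fc$.

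To ask about a typical state, one introduces the Gaussian ensemble
\begin{equation}\label{eq:f}
f_h=\sum_{E-\ell h\le E_j\le E}a_j\psi_j,\qquad r_h(x,y)=\E[f_h(x)f_h(y)],
\end{equation}
with independent standard Gaussian coefficients $a_j$. The width $\ell=\ell(h)\in(0,\infty]$ may be constant, growing or infinite. Let $\Vc_h(\Dc)$ be the $(d-1)$-volume of $f_h^{-1}(0)\cap\Dc$. Where $r_h(x,x)>0$, the zero density is
\[
K_{1,h}(x)=\frac{1}{\sqrt{2\pi\, r_h(x,x)}}\,\E\big[\,|\nabla f_h(x)|\ \big|\ f_h(x)=0\big].
\]
See \cite{W} for background on this function and the Kac--Rice formula.

\subsection{Hard walls: boundary-adapted random waves}

Berry \cite{Berry} computed the zero density of random plane waves that satisfy a boundary condition on a line. Cammarota, Marinucci and Wigman \cite{CMW} did so for the Dirichlet eigenfunctions of the hemisphere. They expressed the covariance through a wave reflected in the wall, and expanded the conditional covariance matrix of the gradient in each range of distances from the wall. Next to the wall this matrix degenerates. Its normal entry is of lower order and the tangential entry alone determines the density, in keeping with the nodal lines meeting the wall orthogonally.

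We study an analogous question, with the wall replaced by the caustic, and on the far side of it.

\subsection{Soft walls: random Hermite functions}

Random waves at a soft wall were introduced by Bies and Heller \cite{BiHe}, who drew attention to the nodal lines in the forbidden region. Hanin, Zelditch and Zhou \cite{HZZ1} treated a random element of an eigenspace for $V=|x|^2/2$. They found that the zero density in $\Fc$ is asymptotic to a dimensional constant times
\begin{equation}\label{eq:HZZ}
h^{-1/2}\,E^{1/2}\,|x|^{-1/2}\,(|x|^2-2E)^{-1/4}.
\end{equation}
They analysed the transition at the caustic in \cite{HZZ2}. Both papers rely on Mehler's formula. Beck and Hanin \cite{BH} studied nodal sets at infinity for radial perturbations of the oscillator, by separation of variables.

These works leave open whether the order $h^{-1/2}$ persists for general potentials; see also the survey \cite{Z}. The obstacle is the covariance. For general smooth $V$, Deleporte and Lambert \cite{DL} found the scaling limits of the spectral function in the allowed region and at the caustic. In $\Fc$, however, it is smaller than the $O(h^\infty)$ errors of the microlocal calculus, and to our knowledge its asymptotics were not known there.

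\subsection{Principal results: the zero density for a general potential}

Let $\rho(x)$ be the \emph{Agmon distance} from $x$ to $\{V\le E\}$, that is, the distance in the metric $2(V-E)_+\,dx^2$. For $z\in\Sigma$ define the \emph{ray} $\gamma_z$ by
\[
\ddot\gamma_z=\nabla V(\gamma_z),\qquad \gamma_z(0)=z,\qquad\dot\gamma_z(0)=0 .
\]
Then $\frac12|\dot\gamma_z|^2=V(\gamma_z)-E$. The following standard facts are verified in Appendix \ref{app}.

\begin{lemma}\label{lem:geom}
Every $x\in\Fc$ is the endpoint of a minimising ray, along which $\rho(\gamma_z(t))=\int_0^t|\dot\gamma_z|^2$. The map $(z,t)\mapsto\gamma_z(t)$ is a diffeomorphism from an open set of the form $\{0<t<t_c(z)\}$ onto an open set $\Rc\subseteq\Fc$ of full measure. On $\Rc$ the function $\rho$ is smooth and $\nabla\rho(\gamma_z(t))=\dot\gamma_z(t)$. For small $\epsilon$ we have $\{0<\rho\le\epsilon\}\subseteq\Rc$, and the coordinate $z$ is smooth up to $\Sigma$.
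\end{lemma}

The set $\Fc\setminus\Rc$ is the \emph{cut locus}. For $x\in\Rc$ write $x=\gamma_{z(x)}(\tau(x))$, and let $J(x)>0$ be the Jacobian of $(z,t)\mapsto\gamma_z(t)$ at that point. With $z=z(x)$, the differential $Dz(x)$ maps $\R^d$ onto $T_z\Sigma$. Put
\begin{equation}\label{eq:A}
M(x)=\int_0^{\tau(x)}\big(Dz\,Dz^{t}\big)(\gamma_z(s))\,ds,\qquad
A(x)=\tfrac12\,Dz(x)^{t}M(x)^{-1}Dz(x).
\end{equation}
Thus $M(x)$ is positive definite on $T_z\Sigma$, and $A(x)$ is a nonnegative $d\times d$ matrix whose kernel is spanned by $\nabla\rho(x)$.

We call $z\in\Sigma$ \emph{aperiodic} if the solution of Newton's equation $\ddot q=-\nabla V(q)$, with $q(0)=z$ and $\dot q(0)=0$, is not periodic. Our first result describes the covariance.

\begin{proposition}\label{prop:cov}
\begin{enumerate}
\item For every compact $\Dc\subseteq\Fc$ there are $\ell_0=\ell_0(\Dc)$ and $c>0$ such that, for $\ell\ge\ell_0$ and $h$ small,
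\[
r_h(x,x)\ge c\,h^{(1-d)/2}e^{-2\rho(x)/h},\qquad x\in\Dc .
\]
If $\Dc\subseteq\Rc$, the reverse inequality holds with another constant, for every $\ell$.
\item Let $x\in\Rc$ with $z(x)$ aperiodic, and let $\inf_h\ell>0$. Put $y=x+\sqrt h\,Y$ and $y'=x+\sqrt h\,Y'$. As $h\to0$, locally uniformly in $Y,Y'\in\R^d$,
\[
r_h(y,y')=\frac{1-e^{-2\ell\tau}}{4\pi\tau J\sqrt{\det M}}\;
\frac{e^{-(\rho(y)+\rho(y'))/h}}{(4\pi h)^{(d-1)/2}}
\Big(e^{-\frac12\ip{A(Y-Y')}{Y-Y'}}+o(1)\Big),
\]
where $\tau$, $J$, $M$ and $A$ are evaluated at $x$.
\end{enumerate}
\end{proposition}

So, after division by its standard deviation and on the scale $\sqrt h$, the field is asymptotically constant along the rays and is a Bargmann--Fock field across them. The main theorem concerns the zero density. Below, $Z$ is a standard Gaussian vector in $\R^d$.

\begin{theorem}\label{thm:main}
There is a constant $\ell_1=\ell_1(V,E)$ such that the following hold for $h$ small.
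\begin{enumerate}
\item If $\Dc\subseteq\Rc$ is compact and $\ell\ge\ell_1$, then $ch^{-1/2}\le K_{1,h}\le Ch^{-1/2}$ on $\Dc$.
\item If $x\in\Rc$, $z(x)$ is aperiodic and $\inf_h\ell>0$, then
\[
\lim_{h\to0}\sqrt h\,K_{1,h}(x)=\kappa(x):=\frac1{\sqrt{2\pi}}\,\E\big|A(x)^{1/2}Z\big|>0 .
\]
\item If $\Dc\subseteq\Fc$ is any compact set and $\ell\ge\ell_0(\Dc)$, then $\int_\Dc K_{1,h}^2\,dx\le Ch^{-1}$.
\end{enumerate}
The constants $c,C>0$ depend only on $V$, $E$ and $\Dc$.
\end{theorem}

We always take $\ell_0\ge\ell_1$. Part (3) prevents the nodal volume from accumulating on the cut locus, and yields the answer to the question above.

\begin{corollary}\label{cor}
Let $\Dc\subseteq\Fc$ be a compact set of positive volume, and let $\ell\ge\ell_0(\Dc)$. Then, for $h$ small,
\[
c\,h^{-1/2}\le\E[\Vc_h(\Dc)]\le C\,h^{-1/2}.
\]
If almost every $z\in\Sigma$ is aperiodic, then
\[
\E[\Vc_h(\Dc)]\sim h^{-1/2}\int_\Dc\kappa(x)\,dx .
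\]
\end{corollary}

\section{Discussion}

\subsection{Examples and consequences}

The two-sided bound requires no analyticity, convexity, symmetry or dynamical assumption. Some lower bound on $\ell$ is necessary, since a short window may contain no eigenvalue. The aperiodicity hypothesis holds, for instance, for $V=\frac12\sum\omega_i^2x_i^2$ as soon as two of the frequencies are incommensurable. The limit $\kappa$ does not depend on $\ell$.

For $V=|x|^2/2$ we have $\gamma_z(t)=z\cosh t$ and $M=(\tanh\tau)I$. On $x^\perp$, the matrix $A$ is then the scalar
\[
\frac{1}{2\sinh\tau\cosh\tau}=\frac{E}{|x|\sqrt{|x|^2-2E}},
\]
in agreement with \eqref{eq:HZZ}. This is only a consistency check, because all orbits of that potential are periodic.

Proposition \ref{prop:cov}(1) also shows that Agmon's rate of decay is attained. For every $x\in\Fc$, some eigenfunction in the window satisfies $|\psi_j(x)|\ge ch^{(d+1)/4}e^{-\rho(x)/h}$. Lower bounds for individual eigenfunctions, under additional hypotheses, were given by Toth and Wu \cite{TW}.

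At periodic points we determine the order of $K_{1,h}$ but do not claim a limit. We also do not know whether $\ell_0$ can be chosen independently of $\Dc$.

\subsection{Reflection at the caustic}

At a hard wall the covariance is the sum of a direct wave and a reflected wave. In $\Fc$ only the reflected wave is present: it descends along a ray to the caustic and returns. We split it into its two halves, by showing that $\psi_j(x)$ is essentially the inner product of $\psi_j$ with a Gaussian wave packet at rest at $z(x)$. The exponentially small factor then appears explicitly, and the remaining spectral sum is accessible to standard semiclassical methods. As next to a hard wall, conditioning on $f_h(x)=0$ removes the leading term of the gradient, and what is left is tangential.

Several tools are classical. The spectral distribution of a wave packet was studied by Paul and Uribe \cite{PU}. The expansion of Wiener integrals goes back to Schilder \cite{Sch}, and their use for lower bounds on ground states to Carmona and Simon \cite{CS}. The comparison of eigenfunctions with WKB solutions by Agmon estimates is due to Helffer and Sj\"ostrand \cite{HS}.

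\subsection{Notation}

We put
\[
\mu_j=(E_j-E)/h,\qquad u_j=h^{d/4}e^{\rho/h}\psi_j .
\]
Constants never depend on $h$, $j$ or $\ell$. We use three standard facts about the eigenfunctions with $\mu_j\le0$ (see \cite{DS}).
\begin{itemize}
\item There are $O(h^{-d})$ of them.
\item They satisfy $\|\psi_j\|_\infty\le Ch^{-d/2}$, by the Gaussian bound for the kernel of $e^{-H}$.
\item (Agmon's estimate.) For every $\epsilon>0$, $|u_j|\le C_\epsilon e^{\epsilon/h}$ on compact sets.
\end{itemize}

\section{Wave packets at the caustic}

Let $\Sc$ be the real Schwartz space. For $z\in\Sigma$ and $G,G'\in\Sc$ put
\[
P_zG(w)=h^{-d/4}G\Big(\frac{w-z}{\sqrt h}\Big),\qquad
[G,G']_z=\frac1{|\nabla V(z)|}\int_{T_z\Sigma}GG' ,
\]
and define a signed measure on $\R$ by
\[
m_h^{G,G'}=h^{-1/2}\sum_j\ip{\psi_j}{P_zG}\ip{\psi_j}{P_zG'}\,\delta_{\mu_j}.
\]

\begin{lemma}\label{lem:spec}
There is $t_0>0$ with the following properties. Let $\chi\in\Sc(\R)$ have Fourier transform supported in $[-t_0,t_0]$. Uniformly for $z,z'\in\Sigma$ and for $G,G'$ in a bounded subset of $\Sc$:
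\begin{enumerate}
\item for all $a\in\R$ we have $|m_h^{G,G'}|([a,a+1])\le C$ and
\[
h^{-1/2}\Big|\sum_j\chi(\mu_j-a)\ip{\psi_j}{P_zG}\ip{\psi_j}{P_{z'}G'}\Big|
\le C\Big(1+\frac{|z-z'|}{\sqrt h}\Big)^{-d-1};
\]
\item $\int\chi(\mu-a)\,dm_h^{G,G'}=[G,G']_z\int\chi+o(1)$, locally uniformly in $a$.
\end{enumerate}
Moreover, if $z$ is aperiodic, then $m_h^{G,G'}$ converges vaguely to $[G,G']_z\,d\mu$.
\end{lemma}

\begin{proof}
Let $(q(t),p(t))$ be the Newtonian orbit of $(z,0)$. We use the propagation theorem for wave packets \cite{Ha,CR}: for $t$ in a bounded interval and every $N$,
\[
e^{-itH/h}P_zG=e^{i(\vartheta(t)+p(t)\cdot(w-q(t)))/h}P_{q(t)}G_{t,h}+O_{L^2}(h^N),
\]
where $\vartheta$ is real and the complex profiles $G_{t,h}$ are bounded in the Schwartz space. (The profile solves a Schr\"odinger equation with quadratic Hamiltonian, perturbed by a series in $\sqrt h$ with polynomial coefficients, which is solved order by order. A spatial cutoff and Duhamel's formula show that the growth of $V$ plays no role.)

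Since $p(t)=-t\nabla V(z)+O(t^2)$ and $q(t)=z+O(t^2)$, there is $t_0>0$ such that
\[
|q(t)-z'|+|p(t)|\ge c(|t|+|z-z'|),\qquad |t|\le t_0 .
\]
Hence, for such $t$,
\begin{equation}\label{eq:decay}
\big|\ip{e^{it(H-E)/h}P_zG}{P_{z'}G'}\big|\le C\Big(1+\frac{|t|+|z-z'|}{\sqrt h}\Big)^{-d-2}.
\end{equation}
By Fourier inversion, the sum in (1), including the factor $h^{-1/2}$, equals
\begin{equation}\label{eq:fourier}
\frac1{2\pi\sqrt h}\int\widehat\chi(t)e^{-ita}\ip{e^{it(H-E)/h}P_zG}{P_{z'}G'}\,dt .
\end{equation}
This gives the second bound in (1). The first follows on taking $\chi\ge\mathbf 1_{[0,1]}$ and using Cauchy--Schwarz.

For (2), take $z'=z$ and $t=\sqrt h\,s$. The unitary map $P_z$ conjugates $h^{-1/2}(H-E)$ to
\[
-\tfrac12\sqrt h\,\Delta_W+h^{-1/2}\big(V(z+\sqrt h\,W)-E\big).
\]
On $C_c^\infty$ this operator converges to multiplication by $\nabla V(z)\cdot W$. By Duhamel's formula and density, the inner product in \eqref{eq:fourier} converges to $\int e^{is\nabla V(z)\cdot W}GG'\,dW$. Dominated convergence, justified by \eqref{eq:decay}, gives the limit $\widehat\chi(0)[G,G']_z$. Uniformity follows because bounded subsets of $\Sc$ are precompact.

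If $z$ is aperiodic, then \eqref{eq:decay} with $z'=z$ holds on every bounded interval of times. So (2) holds whenever $\widehat\chi$ has compact support. Such $\chi$ are dense in $\Sc(\R)$, and (1) gives vague convergence.
\end{proof}

We now fix $\ell_1$. Choose an even Schwartz function $0\le\theta\le1$, not identically zero, with $\widehat\theta$ supported in $[-t_0,t_0]$. The function
\[
\chi_-(\mu)=\big(1-(2\mu/\ell_1+1)^2\big)\,\theta(\mu+\ell_1/2)
\]
is admissible in Lemma \ref{lem:spec}. We take $\ell_1$ so large that
\begin{equation}\label{eq:minorant}
\chi_-\le\mathbf 1_{[-\ell_1,0]},\qquad\int\chi_->0 .
\end{equation}

\section{Joint distribution of $(f_h(x),\nabla f_h(x))$}

\subsection{Close to the caustic}

For small $\delta>0$ let $\Gamma=\{\gamma_z(\delta):z\in\Sigma\}\subseteq\Rc$. Choose $\widetilde V\in C_c^\infty$ equal to $V$ within distance $2$ of $\Sigma$, and put
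\[
S(y,w)=\min\Big\{\int_0^\delta\big(\tfrac12|\dot\sigma|^2+\widetilde V(\sigma)-E\big)dt:\ \sigma(0)=w,\ \sigma(\delta)=y\Big\}.
\]
For small $\delta$ the functional is strictly convex, so the minimiser $\sigma$ is its only critical point. The function $S$ is smooth, and the Jacobi equation gives $\nabla_w^2S=\delta^{-1}I+O(\delta)$. If $y\in\Gamma$ and $w=z(y)$, the minimiser is the ray. Therefore
\begin{equation}\label{eq:S}
S=\rho(y),\qquad\nabla_wS=0,\qquad\nabla_yS=\nabla\rho(y)\qquad\text{at }(y,z(y)),\ y\in\Gamma .
\end{equation}
In particular, $S(y,w)\ge\rho(y)+|w-z(y)|^2/(4\delta)$ for $y\in\Gamma$ and all $w$.

\begin{lemma}\label{lem:heat}
Let $\delta$ be small. There are smooth functions $b_k(y,w)$, with $b_0=\delta^{-d/2}(1+O(\delta^2))$, such that for every $N$, uniformly in $y\in\Gamma$ and $\mu_j\le0$,
\[
u_j(y)=\frac{e^{\mu_j\delta}}{(2\pi)^{d/2}h^{d/4}}\int e^{-(S(y,w)-\rho(y))/h}\sum_{k<N}h^kb_k(y,w)\,\omega(w)\psi_j(w)\,dw+O(h^N).
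\]
Here $\omega$ is any bounded cutoff equal to $1$ on a ball of fixed radius about $z(y)$.
\end{lemma}

\begin{proof}
Let $B_t$ be a Brownian motion and $X_t=y+\sqrt h\,B_t$. The process
\[
\exp\Big(-\frac1h\int_0^t(V(X_s)-E_j)\,ds\Big)\psi_j(X_t)
\]
is a martingale until $X$ leaves the unit ball about $y$. This happens before time $\delta$ with probability $O(e^{-1/(2d\delta h)})$. Hence
\[
\psi_j(y)=e^{\mu_j\delta}\,\E\Big[e^{-\frac1h\int_0^\delta(\widetilde V(X_s)-E)ds}\psi_j(X_\delta)\Big]
+O\big(h^{-d/2}e^{(C\delta-1/(2d\delta))/h}\big).
\]
Since $\rho=O(\delta^3)$ on $\Gamma$, the error is exponentially smaller than $e^{-\rho(y)/h}$.

Condition on $X_\delta=w$ and shift by the minimiser $\sigma$. By the Cameron--Martin formula, the kernel of the last expectation is
\[
\frac{e^{-S(y,w)/h}}{(2\pi h\delta)^{d/2}}\;
\E\exp\Big(-\int_0^\delta\!\!\int_0^1(1-s)\ip{\nabla^2\widetilde V(\sigma_t+s\sqrt h\,\xi_t)\xi_t}{\xi_t}\,ds\,dt\Big),
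\]
where $\xi$ is a Brownian bridge on $[0,\delta]$. The exponent is at most $C\delta\sup|\xi|^2$ in absolute value, which is exponentially integrable for small $\delta$. So the expectation is $1+O(\delta^2)$, and it is a smooth even function of $\sqrt h$, with derivatives bounded uniformly in $y,w$. We expand it by Taylor's formula. The lower bound on $S$ and Cauchy--Schwarz control the remainder, and also the effect of inserting $\omega$.
\end{proof}

\subsection{Along the rays}

\begin{proposition}\label{prop:rep}
Let $x_0\in\Rc$, and let $\delta>0$ be small. Near $x_0$ there are a smooth function $b(x)>0$ and a smooth positive definite matrix $Q(x)$ with the following properties. Write $z=z(x)$, $\tau=\tau(x)$, $Dz=Dz(x)$ and
\[
G_Y(W)=(2\pi)^{-d/2}b(x)\exp\Big(-\tfrac12\ip{Q(x)(W-Dz\,Y)}{W-Dz\,Y}\Big).
\]
\begin{enumerate}
\item Uniformly for $x$ near $x_0$, $Y$ bounded, $|\alpha|\le1$ and $\mu_j\le0$,
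\[
\partial_Y^\alpha\big[u_j(x+\sqrt h\,Y)\big]
=e^{\mu_j\tau}\Big(\ip{\psi_j}{P_z\partial_Y^\alpha G_Y}+\sqrt h\sum_{k=0}^{n}\mu_j^k\ip{\psi_j}{P_zR_k}\Big)+O(h^{d+1}).
\]
Here $n$ depends only on $d$, and the $R_k$ are independent of $j$ and bounded in $\Sc$.
\item Let $M_\delta(x)$ be the inverse of the quadratic form $Q(x)$ restricted to $T_z\Sigma$. Then, as $\delta\to0$,
\[
M_\delta=M+O(\delta),\qquad b^2J\det M_\delta=|\nabla V(z)|+O(\delta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_0=z(x_0)$ and $\delta<\tau(x_0)<\tau_1<t_c(z_0)$. We continue the kernel of Lemma \ref{lem:heat} from $\Gamma$ along the arc $\gamma_{z_0}([\delta,\tau_1])$ as a WKB solution in $y$, with $w$ as a parameter.

\smallskip\noindent\emph{Step 1: the phase.}
For $w$ near $z_0$ we solve
\begin{equation}\label{eq:eik}
\tfrac12|\nabla_y\Theta(y,w)|^2=V(y)-E,\qquad\Theta=S\ \text{ for }y\in\Gamma,
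\end{equation}
choosing the branch with $\nabla_y\Theta=\nabla\rho$ at $(\gamma_{z_0}(\delta),z_0)$. By \eqref{eq:S} this is a noncharacteristic problem, since the rays are transversal to $\Gamma$. The characteristics solve $\ddot y=\nabla V(y)$, and $\nabla_w\Theta$ is constant along them. For $w\in\Sigma$, the characteristic through $\gamma_w(\delta)$ is $\gamma_w$.

Consequently, as long as $\Theta$ exists, $\phi(y,w):=\Theta(y,w)-\rho(y)$ vanishes together with its full gradient on the graph $\{w=z(y)\}$. Put $Q(y)=\nabla_w^2\Theta(y,z(y))$. On the graph we then have
\begin{equation}\label{eq:hess}
\nabla_y\nabla_w\Theta=-Dz^tQ,\qquad\nabla_y^2\Theta=\nabla^2\rho+Dz^tQ\,Dz .
\end{equation}
Differentiating \eqref{eq:eik} twice in $w$ shows that, along each ray,
\begin{equation}\label{eq:ric}
\frac{dQ}{dt}=-Q\,Dz\,Dz^tQ,\qquad\text{so that}\qquad
Q(t)^{-1}=Q(\delta)^{-1}+\int_\delta^tDz\,Dz^t\,ds .
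\end{equation}
Thus $Q$ remains positive definite and bounded, and $\Delta_y\Theta$ remains bounded by \eqref{eq:hess}. Now $\Delta_y\Theta$ is the logarithmic derivative of the Jacobian of the characteristic map, so this Jacobian cannot vanish for $t\le\tau_1$.

Therefore $\Theta$ is defined and smooth for $y$ in a tube around the arc and $w$ in a ball about $z_0$. After shrinking both, we have $\phi(y,w)\ge c|w-z(y)|^2$. Fix a smooth cutoff $\omega$ supported in that ball and equal to $1$ near $z_0$. Shrink the tube so that $z(y)$ stays in a compact subset of the interior of $\{\omega=1\}$.

\smallskip\noindent\emph{Step 2: the amplitude.}
Define $T(y,w)$ by $\nabla_y\Theta\cdot\nabla_yT=1$, with $T=\delta$ on $\Gamma$. Then $T(y,z(y))=\tau(y)$, and $T\ge\delta$ beyond $\Gamma$. Extend the functions $b_k$ from $\Gamma$ by
\[
\big(\nabla_y\Theta\cdot\nabla_y+\tfrac12\Delta_y\Theta\big)b_k=\tfrac12e^{-\mu T}\Delta_y\big(e^{\mu T}b_{k-1}\big),\qquad b_{-1}=0 .
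\]
Each $b_k$ is a polynomial in $\mu$ of degree at most $2k$. With $N=d+2$ and $F=e^{\mu T}\sum_{k<N}h^kb_k$, we have
\begin{equation}\label{eq:resid}
(H_y-E-h\mu)\big(e^{-\Theta/h}F\big)=-\tfrac12h^{N+1}e^{-\Theta/h}\Delta_y\big(e^{\mu T}b_{N-1}\big).
\end{equation}
Beyond $\Gamma$ the right side is $O(h^{N+1}e^{-\Theta/h})$ uniformly in $\mu\le0$, because $T\ge\delta$.

Set $b(x)=b_0(x,z(x))$. Since $Dz$ takes values in $T_z\Sigma$, the differential equation in \eqref{eq:ric} restricts to that subspace and gives $dM_\delta/dt=Dz\,Dz^t$. Also $d\log J/dt=\Delta\rho$. By \eqref{eq:hess},
\[
\frac{d}{dt}\log b^2=-\Delta\rho-\tr\big(M_\delta^{-1}Dz\,Dz^t\big)=-\frac{d}{dt}\log(J\det M_\delta).
\]
At $t=\delta$ we have $M_\delta=\delta I$, $b^2=\delta^{-d}$ and $J=\delta|\nabla V(z)|$, each up to a factor $1+O(\delta^2)$. This proves (2).

\smallskip\noindent\emph{Step 3: comparison with the eigenfunction.}
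Take $\mu=\mu_j$ and put
\begin{equation}\label{eq:tildeu}
\widetilde u_j(y)=(2\pi)^{-d/2}h^{-d/4}\int e^{-\phi(y,w)/h}F(y,w)\,\omega(w)\psi_j(w)\,dw .
\end{equation}
Let $v=u_j-\widetilde u_j$, and let
\[
L=h^{-1}e^{\rho/h}(H-E_j)e^{-\rho/h}=-\tfrac h2\Delta+\nabla\rho\cdot\nabla+\tfrac12\Delta\rho-\mu_j .
\]
In the part of the tube beyond $\Gamma$ we know three things:
\begin{itemize}
\item $Lv=O(h^N)$, by \eqref{eq:resid};
\item $v=O(h^N)$ on $\Gamma$, by Lemma \ref{lem:heat};
\item $|v|\le C_\epsilon e^{\epsilon/h}$ for every $\epsilon>0$, by Agmon's estimate.
\end{itemize}
Let $\beta(y)=r(\tau_1-\tau(y))-|z(y)-z_0|^2$. Choose $r>0$ so small that $\Omega=\{\beta>0,\ \tau>\delta\}$ is relatively compact in the tube. Note that $x_0\in\Omega$, $\nabla\rho\cdot\nabla\tau=1$ and $\nabla\rho\cdot\nabla\beta=-r$.

For a large constant $\Lambda$, a small constant $\eta>0$ and all small $h$, we have in $\Omega$
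\[
Le^{\Lambda\tau}\ge1,\qquad
Le^{-\eta\beta/h}\ge\Big(\frac{\eta r-\frac12\eta^2|\nabla\beta|^2}{h}-C\Big)e^{-\eta\beta/h}>0 .
\]
Since $L$ has a positive strict supersolution, the maximum principle applies and gives
\[
|v|\le Ch^Ne^{\Lambda\tau}+C_\epsilon e^{(\epsilon-\eta\beta)/h}\qquad\text{in }\Omega .
\]
Taking $\epsilon<\eta\beta(x_0)/2$ we find $v=O(h^N)$ near $x_0$. Interior elliptic estimates on balls of radius $h$ then give $\nabla v=O(h^{N-1})$ there, as $h\mu_j$ is bounded.

\smallskip\noindent\emph{Step 4: rescaling.}
In \eqref{eq:tildeu} put $y=x+\sqrt h\,Y$ and $w=z+\sqrt h\,W$. By \eqref{eq:hess},
\[
\phi/h=\tfrac12\ip{Q(W-Dz\,Y)}{W-Dz\,Y}+O\big(\sqrt h\,(1+|W|)^3\big),
\]
and this expansion may be differentiated. Moreover $\phi/h\ge c|W|^2-C$ on the support of $\omega$. So $\partial_Y^\alpha\big((2\pi)^{-d/2}e^{-\phi/h}F\omega\big)$ is $e^{\mu T}$ times a polynomial in $\mu$ with coefficients in $\Sc$. The constant coefficient is $\partial_Y^\alpha G_Y+O(\sqrt h)$, and the others are $O(\sqrt h)$.

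Finally, $T-\tau=O(\sqrt h\,(1+|W|))$. We expand $e^{\mu T}=e^{\mu\tau}e^{\mu(T-\tau)}$ in powers of $T-\tau$. As $T,\tau\ge\delta$ and $\mu\le0$, the remainder after $2d+2$ terms is $O(|T-\tau|^{2d+2})$ uniformly in $\mu$, even after multiplication by a fixed polynomial in $\mu$. By Cauchy--Schwarz it contributes $O(h^{d+1})$. This proves (1).
\end{proof}

\subsection{The unconditional and conditional covariance matrices}

Let $g_h=h^{d/4}e^{\rho/h}f_h=\sum a_ju_j$. Proposition \ref{prop:rep}(1), Lemma \ref{lem:spec}(1) and Cauchy--Schwarz give, for $|\alpha|,|\alpha'|\le1$,
\begin{equation}\label{eq:uncond}
h^{-1/2}\,\partial_Y^\alpha\partial_{Y'}^{\alpha'}\E\big[g_h(x+\sqrt h\,Y)\,g_h(x+\sqrt h\,Y')\big]
=\int_{[-\ell,0]}e^{2\tau\mu}\,dm_h^{G,G'}+O(\sqrt h),
\end{equation}
where $G=\partial_Y^\alpha G_Y$ and $G'=\partial_{Y'}^{\alpha'}G_{Y'}$. This holds locally uniformly in $x\in\Rc$, and the right side is bounded.

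On the event $f_h(x)=0$ we have $\nabla g_h(x)=h^{d/4}e^{\rho(x)/h}\nabla f_h(x)$. So at points of $\Rc$ the two fields have the same zero density, namely
\begin{equation}\label{eq:K1}
K_{1,h}=\frac{\E|\mathbf\Omega_h^{1/2}Z|}{\sqrt{2\pi}},\qquad
\mathbf\Omega_h=\frac{\E[\nabla g_h\nabla g_h^t]}{\E[g_h^2]}-\frac{\E[g_h\nabla g_h]\,\E[g_h\nabla g_h]^t}{\E[g_h^2]^2}.
\end{equation}
In particular, $K_{1,h}^2$ is comparable to $\tr\mathbf\Omega_h$.

\section{Proof of Theorem \ref{thm:main}(1)--(2): away from the cut locus}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
It suffices to work near a point $x_0\in\Rc$. Choose a unit vector $e$ with $Dz(x_0)e\ne0$. At $Y=0$, the derivative of $G_Y$ in the direction $e$ is $\ip{Q\,Dz\,e}{W}G_0$. This function and $G_0$ are linearly independent on $T_z\Sigma$. So $[\cdot,\cdot]_z$ is positive definite on their span, uniformly for $x$ near $x_0$.

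For $G$ in this span and $\ell\ge\ell_1$, the measure $m_h^{G,G}$ is positive. By \eqref{eq:minorant} and Lemma \ref{lem:spec}(2),
\[
\int_{[-\ell,0]}e^{2\tau\mu}\,dm_h^{G,G}\ge e^{-2\tau\ell_1}\int\chi_-\,dm_h^{G,G}\ge c\,[G,G]_z
\]
for small $h$. By \eqref{eq:uncond}, the covariance matrix of $h^{-1/4}(g_h,\sqrt h\,\partial_eg_h)(x)$ therefore lies between $cI$ and $CI$. It follows that $h\ip{\mathbf\Omega_he}{e}\ge c$. The upper bound in \eqref{eq:uncond} gives $h\tr\mathbf\Omega_h\le C$, and \eqref{eq:K1} concludes the proof.
\end{proof}

The same upper bound, $\E[g_h^2]\le C\sqrt h$, is the last assertion of Proposition \ref{prop:cov}(1).

\begin{proof}[Proof of Proposition \ref{prop:cov}(2) and Theorem \ref{thm:main}(2)]
Passing to subsequences, we may assume that $\ell$ converges in $(0,\infty]$. We use the vague convergence and the bound (1) of Lemma \ref{lem:spec}, first for $G=G'$ and then by polarisation. They show that the right side of \eqref{eq:uncond} equals
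\[
\frac{1-e^{-2\ell\tau}}{2\tau}\,[G,G']_z+o(1).
\]
Since $Dz\,Y$ and $Dz\,Y'$ lie in $T_z\Sigma$, a Gaussian integration gives
\[
[G_Y,G_{Y'}]_z=\frac{b^2\pi^{(d-1)/2}\sqrt{\det M_\delta}}{(2\pi)^d|\nabla V(z)|}
\exp\Big(-\tfrac14\ip{M_\delta^{-1}Dz(Y-Y')}{Dz(Y-Y')}\Big).
\]
The left side of \eqref{eq:uncond} does not involve $\delta$, so neither does its limit. Letting $\delta\to0$ and using Proposition \ref{prop:rep}(2), we obtain
\[
[G_Y,G_{Y'}]_z=\frac{(4\pi)^{(1-d)/2}}{2\pi J\sqrt{\det M}}\,e^{-\frac12\ip{A(Y-Y')}{Y-Y'}} .
\]
This proves Proposition \ref{prop:cov}(2). The convergence is locally uniform because the derivatives in \eqref{eq:uncond} are bounded.

Now take $|\alpha|,|\alpha'|\le1$ at $Y=Y'=0$. The limiting covariance matrix of $h^{-1/4}(g_h,\sqrt h\,\nabla g_h)(x)$ is a positive multiple of $\operatorname{diag}(1,A)$. Hence $h\mathbf\Omega_h\to A(x)$, and Theorem \ref{thm:main}(2) follows from \eqref{eq:K1}.
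\end{proof}

\section{Proof of Theorem \ref{thm:main}(3): across the cut locus}

At a cut point several rays contribute, perhaps infinitely many, and we must show that their contributions cannot cancel. We replace the WKB expansion by the positivity of the Feynman--Kac measure.

Fix a compact set $\Dc\subseteq\Fc$. Choose $\epsilon>0$ with $\{0<\rho\le2\epsilon\}\subseteq\Rc$ and $\rho>2\epsilon$ on $\Dc$. Then fix $\delta$ so small that $\rho<\epsilon$ on $\Gamma$. Let $\Fc_\delta=\Fc\setminus\{\gamma_z(t):z\in\Sigma,\ 0<t\le\delta\}$. Its boundary is $\Gamma$, and $V-E\ge c_0>0$ on it.

\subsection{Superpositions of wave packets}

Write Lemma \ref{lem:heat}, with a large fixed $N$ and a smooth cutoff centred at $z(y)$, as
\begin{equation}\label{eq:py}
u_j(y)=e^{\mu_j\delta}\ip{\psi_j}{p_y}+O(h^N),\qquad y\in\Gamma .
\end{equation}
Here $p_y$ is the image under $P_{z(y)}$ of a profile that differs by $O(\sqrt h)$ in $\Sc$ from a positive Gaussian.

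The cubes of a grid of side $\sqrt h$ divide $\Gamma$ into \emph{cells} $\Delta$. For a finite signed measure $\alpha$ on $\Gamma$, put
\[
p(\alpha)=\int p_y\,d\alpha(y),\qquad\|\alpha\|^2=\sum_\Delta|\alpha|(\Delta)^2 .
\]

\begin{lemma}\label{lem:frame}
There are $c_1,C_1>0$ such that, for $a$ in any fixed bounded interval and $h$ small,
\[
\sum_{a-\ell_1\le\mu_j\le a}\ip{\psi_j}{p(\alpha)}^2\le C_1\sqrt h\,\|\alpha\|^2 .
\]
If $\alpha\ge0$, the same sum is at least $c_1\sqrt h\,\|\alpha\|^2$. The constants $c_1,C_1$ do not depend on the interval.
\end{lemma}

\begin{proof}
For $\chi$ as in Lemma \ref{lem:spec}, put
\[
k_\chi(y,y')=h^{-1/2}\sum_j\chi(\mu_j-a)\ip{\psi_j}{p_y}\ip{\psi_j}{p_{y'}} .
\]
Part (1) of that lemma gives $|k_\chi(y,y')|\le C(1+|y-y'|/\sqrt h)^{-d-1}$. Taking $\chi\ge\mathbf 1_{[-\ell_1,0]}$ and applying Schur's test to the cells proves the upper bound.

For the lower bound take $\chi=\chi_-$, and fix a large $R$. If $|y-y'|\le R\sqrt h$, we may regard both $p_y$ and $p_{y'}$ as packets at $z(y)$, with profiles close to positive Gaussians. By Lemma \ref{lem:spec}(2), for small $h$ we have $k_\chi\ge0$ on this set. Also $k_\chi\ge c$ when $y$ and $y'$ lie in the same cell, with $c$ independent of $R$. By Schur's test, the pairs with $|y-y'|>R\sqrt h$ contribute $O(\|\alpha\|^2/R)$. Thus $\iint k_\chi\,d\alpha\,d\alpha\ge(c-C/R)\|\alpha\|^2$, and \eqref{eq:minorant} finishes the proof.
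\end{proof}

\subsection{A uniform lower bound for the variance}

\begin{proof}[Proof of Proposition \ref{prop:cov}(1)]
Let $x\in\Dc$ and $X_t=x+\sqrt h\,B_t$, and let $\zeta$ be the first time at which $X$ hits $\Gamma$. Put $\bar s=(1+\max_\Dc\rho)/c_0$. Define a positive measure $\nu$ on $\Gamma\times[0,\bar s]$ by
\[
\int F\,d\nu=\E\Big[\exp\Big(\frac{\rho(x)-\rho(X_\zeta)}h-\frac1h\int_0^\zeta(V(X_t)-E)\,dt\Big)F(X_\zeta,\zeta);\ \zeta\le\bar s\Big].
\]
For $\mu\in\R$ put
\[
\alpha_\mu=\int e^{\mu s}\nu(\cdot,ds),\qquad\Phi(\mu)=\|\alpha_\mu\|^2 .
\]
Apply optional stopping at time $\min(\zeta,\bar s)$. By the choice of $\bar s$, the paths with $\zeta>\bar s$ contribute $O(h^{-d}e^{-1/h})$ to $u_j(x)$. The total mass of $\nu$ is $O(h^{-d}\Phi(0)^{1/2})$. With \eqref{eq:py} we obtain, for $\mu_j\le0$,
\begin{equation}\label{eq:FK}
u_j(x)=e^{\mu_j\delta}\ip{\psi_j}{p(\alpha_{\mu_j})}+O\big(h^{N-d}(1+\Phi(0)^{1/2})\big).
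\end{equation}

\smallskip\noindent\emph{Step 1: $\Phi(0)\ge c$.}
Let $\sigma$ be a minimising ray to $x$, traversed backwards from $\sigma_0=x$. It crosses $\Gamma$ at a time $s_0\le\rho(x)/(2c_0)$. By Girsanov's theorem we may replace $X$ by $\sigma+\sqrt h\,B$, at the cost of the factor
\[
\exp\Big(-\frac1{\sqrt h}\int_0^\zeta\dot\sigma\cdot dB-\frac1{2h}\int_0^\zeta|\dot\sigma|^2dt\Big).
\]
Restrict to the event $\sup_{t\le\bar s}|B_t|\le1$, whose probability is a positive constant. Along $\sigma$ the function $\rho$ decreases, and in $\{0<\rho\le2\epsilon\}$ the smooth function $\tau$ decreases at unit speed. So on this event $\zeta=s_0+O(\sqrt h)$ and $X_\zeta=\sigma_{s_0}+O(\sqrt h)$.

Expand $V(\sigma+\sqrt h\,B)$ to first order, and use $\ddot\sigma=\nabla V(\sigma)$ and $\frac12|\dot\sigma|^2=V(\sigma)-E$. The total exponent is then
\[
\frac{\rho(\sigma_\zeta)-\rho(X_\zeta)}h-\frac{\dot\sigma_\zeta\cdot B_\zeta}{\sqrt h}+O(1).
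\]
This is $O(1)$, because $\rho$ is smooth near $\Gamma$ and $\dot\sigma=-\nabla\rho(\sigma)$ there. Hence $\alpha_0$ gives mass at least $c$ to a bounded number of cells, and $\Phi(0)\ge c$ uniformly in $x\in\Dc$.

\smallskip\noindent\emph{Step 2: an energy at which one hitting time dominates.}
Given $\mu$, choose a cell $\Delta$ with probability $\alpha_\mu(\Delta)^2/\Phi(\mu)$. Then choose two times $s,s'$ independently, with law $e^{\mu s}\nu(\Delta,ds)/\alpha_\mu(\Delta)$. These times have nonnegative covariance, and so
\[
(\log\Phi)'=\E[s+s']\in[0,2\bar s],\qquad(\log\Phi)''=\var(s+s')\ge2\var(s).
\]
Therefore, for any $\ell_0>\ell_1$, there is $a\in[\ell_1-\ell_0,0]$ at which $\var(s)\le\bar s/(\ell_0-\ell_1)$. Let $s_*$ be the mean of $s$ at $\mu=a$. For $-\ell_1\le\theta\le0$ we have
\[
e^{-\theta s_*}\alpha_{a+\theta}=\alpha_a-\int_\theta^0\beta_{\theta'}\,d\theta',\qquad
\beta_\theta:=\int(s-s_*)e^{\theta(s-s_*)}e^{as}\nu(\cdot,ds).
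\]
By Cauchy--Schwarz in each cell,
\[
\|\beta_\theta\|^2\le e^{2\ell_1\bar s}\,\Phi(a)\,\frac{\bar s}{\ell_0-\ell_1}.
\]

\smallskip\noindent\emph{Step 3: conclusion.}
Apply the last identity with $\theta=\mu_j-a$. Minkowski's inequality and Lemma \ref{lem:frame} give
\begin{multline*}
\Big(\sum_{a-\ell_1\le\mu_j\le a}\ip{\psi_j}{p(\alpha_{\mu_j})}^2\Big)^{1/2}\\
\ge e^{-\ell_1\bar s}h^{1/4}\Phi(a)^{1/2}\Big(\sqrt{c_1}-\ell_1e^{\ell_1\bar s}\sqrt{\frac{C_1\bar s}{\ell_0-\ell_1}}\Big).
\end{multline*}
Fix $\ell_0$, independently of $x$ and $h$, so that the last bracket is at least $\sqrt{c_1}/2$. We have $[a-\ell_1,a]\subseteq[-\ell_0,0]$ and $\Phi(a)\ge e^{-2\ell_0\bar s}\Phi(0)$. By Step 1, the errors in \eqref{eq:FK} are negligible for large $N$, even after summation over $O(h^{-d})$ indices. We conclude that
\begin{equation}\label{eq:lower}
\E[g_h(x)^2]\ge\sum_{-\ell_0\le\mu_j\le0}u_j(x)^2\ge c\sqrt h,\qquad x\in\Dc,\ \ \ell\ge\ell_0 .
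\end{equation}
This is the required lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3)}

For a bounded Lipschitz function $\vartheta$, integration by parts gives Agmon's identity
\[
\frac{h^2}2\int|\nabla(\vartheta\psi_j)|^2=\int\Big(\frac{h^2}2|\nabla\vartheta|^2-(V-E_j)\vartheta^2\Big)\psi_j^2 .
\]
Take $\vartheta=\eta(\rho)e^{\min(\rho,R)/h}$. Here $R>\max_\Dc\rho$, and $\eta$ is smooth, zero on $[0,\epsilon]$ and equal to $1$ on $[2\epsilon,\infty)$.

We have $|\nabla\rho|^2=2(V-E)$ almost everywhere in $\Fc$, and $E_j\le E$. So the integrand on the right is nonpositive where $\rho\ge2\epsilon$, and it is at most $Che^{2\rho/h}\psi_j^2$ where $\epsilon\le\rho\le2\epsilon$. The latter set is a compact subset of $\Rc$. Summing over $j$ and using \eqref{eq:uncond}, we get
\[
\int_\Dc\E|\nabla g_h|^2\,dx\le\frac Ch\int_{\epsilon\le\rho\le2\epsilon}\E[g_h^2]\,dx\le Ch^{-1/2}.
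\]
By \eqref{eq:K1} and \eqref{eq:lower}, almost everywhere in $\Dc$,
\[
K_{1,h}^2\le\frac{\E|\nabla g_h|^2}{2\pi\,\E[g_h^2]}\le Ch^{-1/2}\,\E|\nabla g_h|^2 .
\]
Integration over $\Dc$ proves the claim. \qed

\section{Proof of Corollary \ref{cor}: expected nodal volume}

By Proposition \ref{prop:cov}(1), for small $h$ we have $r_h(x,x)>0$ on an open neighbourhood of $\Dc$. There the map $((a_j),x)\mapsto f_h(x)$ is a submersion. By Sard's theorem, $0$ is therefore almost surely a regular value of $f_h$ on that neighbourhood. For a smooth Gaussian field with positive variance and almost surely no critical zeros, the Kac--Rice formula \cite[Theorem 6.8]{AW} states that
\[
\E[\Vc_h(\Dc)]=\int_\Dc K_{1,h}(x)\,dx .
\]
The upper bound now follows from Theorem \ref{thm:main}(3) and Cauchy--Schwarz. The lower bound follows from Theorem \ref{thm:main}(1), applied to a compact subset of $\Dc\cap\Rc$ of positive volume.

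Suppose that almost every point of $\Sigma$ is aperiodic. The map $z:\Rc\to\Sigma$ is a submersion and $\Rc$ has full measure. So Theorem \ref{thm:main}(2) gives $\sqrt h\,K_{1,h}\to\kappa$ almost everywhere in $\Dc$. By Theorem \ref{thm:main}(3) these functions are bounded in $L^2(\Dc)$, hence uniformly integrable, and their integrals converge. \qed

\appendix
\section{Proof of Lemma \ref{lem:geom}}\label{app}

The ray $\gamma_z(t)$ is even in $t$. It is therefore a smooth function of $(z,t^2)$, equal to $z+\frac12t^2\nabla V(z)+O(t^4)$. For small $\delta_0$, the variables $z\in\Sigma$ and $t^2\in[0,\delta_0^2]$ are thus smooth coordinates on a collar of $\Sigma$ in $\overline\Fc$.

Put $\rho_0(z,t)=\int_0^t|\dot\gamma_z|^2=\int_0^t(\frac12|\dot\gamma_z|^2+V(\gamma_z)-E)$. The first variation formula and $\dot\gamma_z(0)=0$ give $\nabla\rho_0=\dot\gamma_z(t)$. Hence $|\nabla\rho_0|^2=2(V-E)$, and the Agmon length of a path in the collar is at least the variation of $\rho_0$ along it. A path to $\Sigma$ that leaves the collar has length at least $2\epsilon:=\min_z\rho_0(z,\delta_0)$. It follows that $\rho=\rho_0$ wherever $\rho<2\epsilon$.

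The set $\{\rho=\epsilon\}$ is therefore a smooth compact hypersurface. Beyond it, $\rho-\epsilon$ is the distance to this hypersurface in a complete smooth Riemannian metric, obtained by modifying the Agmon metric in $\{\rho<\epsilon/2\}$. By the Maupertuis principle, the outward normal geodesics are reparametrised rays for as long as they minimise.

We now use the standard properties of the distance from a smooth compact hypersurface in a complete manifold \cite{MM}. Every point lies on a minimising normal geodesic. The cut locus is closed and has measure zero. The normal exponential map is a diffeomorphism from the open set of times before the cut time onto the complement of the cut locus. Together with the description of the collar, these prove the lemma. \qed

\end{document}
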